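\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\one{{\mathbf 1}}

\begin{document}
\title{Factors of Markov measures and their Gibbs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a mixing hidden Markov measure, whose support is a shift of finite type, to be Gibbs in the sense of Dobrushin, Lanford and Ruelle. One condition involves only periodic points, and another is a single inequality at a finite scale. When they hold, the potential can be chosen H\"older continuous. We deduce that a factor map between mixing shifts of finite type sends every Markov measure to a Gibbs measure if and only if it is fiber-mixing. We also prove that it is undecidable whether a hidden Markov measure is weak Gibbs, and whether a factor map has a saturated compensation function. On $\Z^d$, $d\geq2$, the Gibbs property of a factor is undecidable, even for nearest neighbour interactions satisfying Dobrushin's uniqueness condition.
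\end{abstract}
\maketitle

\section{Introduction}

The image of a Markov measure under a factor map is rarely Markov, and it need not be Gibbs. In statistical mechanics this loss of the Gibbs property is the renormalization group pathology found by Griffiths, Pearce and Israel and analysed by van Enter, Fern\'andez and Sokal \cite{EFS}. In dimension one, linear algebra decides whether the image is Markov (see \cite{BP,BJ}). The corresponding question for the Gibbs property has been studied for a long time (see \cite{CU,V,BV}).

\smallskip
\paragraph*{\underline{Question 1}} Which factors of Markov measures are Gibbs measures? Which factor maps send all Markov measures to Gibbs measures?
\smallskip

Chazottes and Ugalde \cite{CU} gave a sufficient condition on the factor map. Yoo \cite{Yo} weakened it to the fiber-mixing property, and Piraino \cite{Pi} extended Yoo's theorem to H\"older potentials. Berghout and Verbitskiy \cite{BV} gave a sufficient condition for the image to be a $g$-measure, and Hong \cite{H} gave conditions under which the Gibbs property is lost. To our knowledge, no necessary and sufficient condition was known for either part of Question 1.

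We use an idea of Yayama \cite{Y}, who studied when a relative pressure function is represented by a continuous function. In \cite[Lemma 4.1 and Theorem 6.2]{Y}, a pigeonhole argument closes an arbitrary word into a periodic point with little loss of weight. Information at periodic points then becomes a uniform estimate. In Section \ref{closing} we carry out this closing in the minimal linear representation of the measure, with a bounded loss.

In Section \ref{crit} we answer the first part of Question 1 for mixing measures whose support is a shift of finite type (Theorem \ref{main}). The measure is Gibbs if and only if, on periodic points, the logarithm of the first eigenvalue is almost additive and the second eigenvalue is uniformly smaller than the first. In Section \ref{maps} we answer the second part by proving the converse of Yoo's theorem (Theorem \ref{converse}).

Section \ref{undec} shows that nearby forms of Question 1 have no algorithmic answer. In dimension one this applies to weak Gibbs measures, regular $g$-measures and saturated compensation functions (Theorem \ref{weak}). In dimension at least two it applies to the Gibbs property itself, in the setting of \cite{EFS} (Theorem \ref{field}).

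Theorem \ref{main} has relatives for invertible matrices. Bochi and Gourmelon \cite{BG} characterized domination by singular values, and Kassel and Potrie \cite{KP} characterized it by eigenvalues at periodic points (see also \cite{Ba}). B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM} related domination to the Gibbs property of equilibrium states of planar cocycles. Our matrices may be singular, and we do not use these results.

\section{Background}

\subsection{Shift spaces}
Shifts are two-sided and $\sigma$ is the shift map. After recoding, we assume that shifts of finite type are one-step and factor maps are one-block. Let $Y\subseteq\A^{\Z}$ be a mixing shift of finite type, and let $B_n(Y)$ be its set of allowable words of length $n$. A nonempty word $p$ is a \emph{cycle} if $p^\infty\in Y$. For an invariant measure $\nu$ with support $Y$, we write $\nu[w]$ for the measure of the cylinder of $w$. It vanishes exactly when $w$ is not allowable.

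A \emph{Markov measure} on a mixing shift of finite type $X$ is the equilibrium state of a locally constant function. Thus it has full support and arbitrary finite order. Its image under a factor map is a \emph{hidden Markov measure}. A factor map $\pi:X\to Y$ is \emph{fiber-mixing} if, whenever $\pi x=\pi x'$, some point of the same fiber is left asymptotic to $x$ and right asymptotic to $x'$.

\subsection{Gibbs measures}
\begin{defi}
A measure $\nu$ with support $Y$ is \emph{Gibbs} if for each finite set $\Lambda$ of coordinates there is a continuous function $\gamma_\Lambda:Y\to(0,1]$ with the following property. For almost every $y$, conditionally on $y_{\Lambda^c}$, each $y'\in Y$ that agrees with $y$ off $\Lambda$ has probability $\gamma_\Lambda(y')$.
\end{defi}
We use the same definition on $\A^{\Z^d}$. On a full shift it is equivalent to being Gibbs for an absolutely summable interaction (see \cite{EFS,G}).

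An invariant measure $\nu$ is \emph{H\"older Gibbs} if there are a H\"older function $\varphi$ and $C\geq1$ such that
\begin{equation}\label{bowen}
C^{-1}\leq \nu[y_1\dots y_n]\,e^{-S_n\varphi(y)}\leq C\qquad(y\in Y,\ n\geq1).
\end{equation}
It is \emph{weak Gibbs} if (\ref{bowen}) holds for a continuous function $\varphi$ of $(y_i)_{i\geq1}$, with $C$ replaced by $C_n=e^{o(n)}$. It is a \emph{regular $g$-measure} if the functions
\[
g_n(y)=\nu[y_1\dots y_n]/\nu[y_2\dots y_n]
\]
converge uniformly to a positive function. Since $\nu[y_1\dots y_n]=\prod_{i=0}^{n-1}g_{n-i}(\sigma^iy)$, a regular $g$-measure is weak Gibbs, and it is H\"older Gibbs if the convergence is exponential. It is classical that a H\"older Gibbs measure is both Gibbs and a regular $g$-measure \cite{R}. Note that in \cite{Y} the word Gibbs refers instead to (\ref{bowen}) with a merely continuous $\varphi$. We do not treat that notion.

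\subsection{Measures of finite rank}
An invariant measure $\nu$ has \emph{finite rank} if there are real $D\times D$ matrices $M_a$, $a\in\A$, a row $\ell$ and a column $r$ such that
\[
\nu[w]=\ell M_wr,\qquad M_w=M_{w_1}\cdots M_{w_n},
\]
for all words $w$. Hidden Markov measures have finite rank. We always take $D$ minimal. Then the rows $\ell M_u$ with $|u|<D$ span all rows, and the columns $M_vr$ with $|v|<D$ span all columns. The minimal representation is unique up to similarity and is found by linear algebra (see \cite{BP,BR}).

Let $\rho(w)\geq\rho_2(w)$ be the two largest moduli of eigenvalues of $M_w$, counted with multiplicity. We use Euclidean operator norms, and $\wedge^2M$ is the second exterior power. If $D=1$, then $\rho_2$ and $\wedge^2M$ are zero.

\begin{thm}\cite{BW}\label{bw}
For a finite family of square matrices $N_i$, the joint spectral radius $\lim_j\max\|N_{i_1}\cdots N_{i_j}\|^{1/j}$ equals the supremum, over all $j$ and all products of length $j$, of the $j$-th root of the spectral radius.
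\end{thm}

\section{Closing words into periodic points}\label{closing}
In this section and the next, $\nu$ is a mixing measure of finite rank with support $Y$. Set $Q=\sum_aM_a$.

\begin{lemma}\label{close}
\begin{enumerate}[label=(\roman*)]
\item There is $K\geq\|\ell\|\|r\|\geq1$ such that $K^{-1}\nu[w]\leq\|M_w\|\leq K\nu[w]$ for all words $w$.
\item $Q^k\to r\ell$ as $k\to\infty$.
\item There are $k\geq1$ and $c_0>0$ such that every allowable word $w$ extends to a cycle $wz$ with $|z|=k$ and $\rho(wz)\geq c_0\nu[w]$.
\end{enumerate}
\end{lemma}
\begin{rem}
By (i), $\rho(p)=\lim_n\nu[p^n]^{1/n}$. If $\nu$ is the image of the Markov measure of a function $f$ of pressure zero, then $|p|^{-1}\log\rho(p)$ is the relative pressure of $f$ at $p^\infty$. Statement (iii) is our form of the closing argument of \cite{Y}.
\end{rem}
\begin{proof}
Invariance and minimality give $\ell Q=\ell$ and $Qr=r$. Hence words of length exactly $D$ also give spanning rows and columns, and
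\[
\|A\|_*=\sum_{|u|=|v|=D}|\ell M_uAM_vr|
\]
is a norm on matrices. Since $\|M_w\|_*=\nu[w]$, we obtain (i). Mixing says that $\ell M_uQ^kM_vr\to\ell M_u(r\ell)M_vr$, which is (ii). For large $k$ and all $w$,
\[
\sum_{|z|=k}\operatorname{tr}M_{wz}=\nu[w]+\operatorname{tr}\big(M_w(Q^k-r\ell)\big)\geq\nu[w]/2.
\]
By the pigeonhole principle, $\rho(wz)\geq\nu[w]/(2D|\A|^k)$ for some $z$. If $w$ is allowable, then all powers of $M_{wz}$ are nonzero, so $wz$ is a cycle.
\end{proof}

We fix $K$ as in Lemma \ref{close}. Pairing $\wedge^2M_w$ with $\ell M_x\wedge\ell$ and $M_vr\wedge r$ gives, for all words $x,w,v$,
\begin{equation}\label{minor}
\big|\nu[xwv]\nu[w]-\nu[xw]\nu[wv]\big|\leq K^4\nu[x]\nu[v]\,\|{\wedge^2}M_w\|.
\end{equation}

\section{Measures of finite rank which are Gibbs}\label{crit}
Define
\[
\varepsilon_n=\max_{w\in B_n(Y)}\frac{\|{\wedge^2}M_w\|}{\nu[w]^2},\qquad
\kappa_n=\min_{\substack{|u|=|v|=n\\ uv\in B_{2n}(Y)}}\frac{\nu[uv]}{\nu[u]\nu[v]}.
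\]

\begin{thm}\label{main}
Let $\nu$ be a mixing measure of finite rank whose support is a shift of finite type $Y$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\nu$ is Gibbs.
\item $\nu$ is H\"older Gibbs.
\item There are $c_1>0$ and $0<\theta<1$ such that
\[
\rho(pq)\geq c_1\rho(p)\rho(q)\qquad\text{and}\qquad\rho_2(p)\leq\theta^{|p|}\rho(p)
\]
for all cycles $p,q$ with the same first symbol.
\item $8K^4\varepsilon_n\leq\kappa_n^2$ for some $n\geq1$.
\end{enumerate}
\end{thm}
\begin{rem}
(1) The theorem applies to the image of any Markov measure under any factor map between mixing shifts of finite type. (2) For rational data, (iv) gives an algorithm that halts exactly when $\nu$ is Gibbs. We do not claim an algorithm that also halts in the other case (see Example \ref{jsr}).
\end{rem}

The proof passes through the following property.
\begin{enumerate}[label=(G)]
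\item\label{G} $\varepsilon_n\to0$, and there is $c>0$ such that $\nu[uv]\geq c\,\nu[u]\nu[v]$ whenever $uv$ is allowable.
\end{enumerate}

\begin{lemma}\label{l1}
If $\nu$ is Gibbs, then \ref{G} holds.
\end{lemma}
\begin{proof}
Let $x,x'$ be nonempty and let $xsx'$, $xs'x'$ be allowable, with $|s|=|s'|$. Let $\Lambda$ be the set of coordinates occupied by $s'$. For $y\in[xs'x']$, let $y^s\in Y$ be obtained by replacing $s'$ by $s$. Then
\begin{equation}\label{avg}
\frac{\nu[xsx']}{\nu[xs'x']}=\frac1{\nu[xs'x']}\int_{[xs'x']}\frac{\gamma_\Lambda(y^s)}{\gamma_\Lambda(y)}\,d\nu(y)\geq\min\gamma_\Lambda .
\end{equation}
By Lemma \ref{close} (i) and (ii), there is $k$ such that $\sum_{|s'|=k}\nu[xs'x']\geq\nu[x]\nu[x']/2$ for all $x,x'$. Let $uv$ be allowable, with $u$ nonempty and $|v|>k$. Write $v=sx'$ with $|s|=k$. By (\ref{avg}),
\[
\nu[uv]\geq\frac{\min\gamma_\Lambda}{2|\A|^k}\,\nu[u]\nu[x']\geq c\,\nu[u]\nu[v].
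\]
For shorter nonempty $v$, we sum this over the right extensions of $v$.

We now show that $\varepsilon_n\to0$. Let $H$ be the matrix with rows $\ell M_u$, $|u|=D$, and let $H'$ be the matrix with columns $M_vr$, $|v|=D$. Both have rank $D$. For an allowable word $x$, let $H_x$ have the rows $\ell M_xQ^kM_u/\nu[x]$. By Lemma \ref{close}, $H_x\to H$ as $k\to\infty$, uniformly in $x$. Fix $k$ so large that the matrices $H_x$ have uniformly bounded left inverses.

Then $\|{\wedge^2}M_w\|$ is at most a constant times the largest absolute value of a $2\times2$ minor of $H_xM_wH'$. Each such minor is a sum of $|\A|^{2k}$ terms of the form
\begin{equation}\label{term}
\nu[x]^{-2}\big(\nu[xswv]\,\nu[xs'wv']-\nu[xswv']\,\nu[xs'wv]\big),\qquad|s|=|s'|=k+D.
\end{equation}
For nonempty $w$, the word $xswv$ is allowable if and only if $xsw$ and $wv$ are. So if one of the four words in (\ref{term}) is not allowable, both products vanish.

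Suppose that all four are allowable. By (\ref{avg}), the ratios $\nu[xswv]/\nu[xs'wv]$ and $\nu[xswv']/\nu[xs'wv']$ are averages of one function over two subsets of $[xs'w]$. Let $\eta>0$. Since $\log\gamma_\Lambda$ is uniformly continuous, there is $N$ such that these ratios agree up to a factor $1+\eta$ when $|x|,|w|\geq N$. Each of the four measures is at most $K^5\nu[x]\nu[w]$. Hence (\ref{term}) is $O(\eta\,\nu[w]^2)$. Taking any $x\in B_N(Y)$, we obtain $\varepsilon_n\leq C\eta$ for $n\geq N$, with $C$ independent of $\eta$.
\end{proof}

\begin{lemma}\label{l2}
Property \ref{G} is equivalent to Theorem \ref{main} (iii).
\end{lemma}
\begin{proof}
Assume \ref{G}. For every cycle $p$ we have $\nu[p^j]\geq c^{j-1}\nu[p]^j$, so
\begin{equation}\label{rho}
c\,\nu[p]\leq\rho(p)\leq K\nu[p].
\end{equation}
This gives the first inequality in (iii). Since $\varepsilon_{n+m}\leq c^{-2}\varepsilon_n\varepsilon_m$ and $\varepsilon_n\to0$, we have $\varepsilon_n\leq C\theta^n$ for some $\theta<1$. Thus
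\[
(\rho(p)\rho_2(p))^j\leq\|{\wedge^2}M_{p^j}\|\leq C\theta^{j|p|}\nu[p^j]^2 .
\]
Taking $j$-th roots and letting $j\to\infty$ gives the second inequality.

Conversely, assume (iii). Let $uav$ be allowable, where $a$ is a symbol. Using Lemma \ref{close} (iii), close $ua$ and $av$ into cycles $uaz$ and $q=avz'$. The cycle $p=azu$ satisfies $\rho(p)=\rho(uaz)$, and $pq$ contains $uav$. Hence
\[
\nu[uav]\geq\nu[pq]\geq K^{-1}\rho(pq)\geq c_2\,\nu[ua]\nu[av],\qquad c_2=K^{-1}c_1c_0^2.
\]
Applying this twice, $\nu[uabv]\geq c_2^2\nu[ab]\,\nu[ua]\nu[bv]$ whenever $a,b$ are symbols and $uabv$ is allowable. This proves the inequality in \ref{G} for some $c>0$.

Choose $m$ with $K^2\theta^m<c^2$, and set $N_u=\wedge^2M_u/\nu[u]^2$ for $u\in B_m(Y)$. Let $p=u_1\dots u_j$ with $u_i\in B_m(Y)$. If $p$ is not a cycle, then $N_{u_1}\cdots N_{u_j}$ is nilpotent. Otherwise its spectral radius is
\[
\frac{\rho(p)\rho_2(p)}{\prod_i\nu[u_i]^2}\leq\theta^{mj}\prod_i\frac{\|M_{u_i}\|^2}{\nu[u_i]^2}\leq(K^2\theta^m)^j.
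\]
By Theorem \ref{bw}, the joint spectral radius of $\{N_u\}$ is less than $c^2$. For an allowable word $w=u_1\dots u_jw'$ with $|w'|<m$,
\[
\|{\wedge^2}M_w\|/\nu[w]^2\leq K^2c^{-2j}\|N_{u_1}\cdots N_{u_j}\|.
\]
The right side tends to zero uniformly, so $\varepsilon_n\to0$.
\end{proof}

The induction in the next proof is in the spirit of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lemma}\label{l3}
Theorem \ref{main} (iv) implies Theorem \ref{main} (ii).
\end{lemma}
\begin{proof}
Write $\varepsilon=\varepsilon_n$ and $\kappa=\kappa_n$. We claim that
\begin{equation}\label{ind}
\nu[uw]\geq\tfrac\kappa2\,\nu[u]\nu[w]\quad\text{if $|u|=n$, $w$ is nonempty and $uw$ is allowable.}
\end{equation}
By summing over right extensions, we may assume that $|w|=jn$. The case $j=1$ is clear. For $j>1$, write $w=u'v$ with $|u'|=n$. By (\ref{minor}) and the induction hypothesis,
\[
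\frac{\nu[uu'v]}{\nu[u]\nu[u'v]}\geq\frac{\nu[uu']}{\nu[u]\nu[u']}-K^4\varepsilon\,\frac{\nu[u']\nu[v]}{\nu[u'v]}\geq\kappa-\frac{2K^4\varepsilon}{\kappa}\geq\frac\kappa2 .
\]
This proves (\ref{ind}), and the same argument proves its mirror image. Hence there is $c_3>0$ such that $\nu[aw]\geq c_3\nu[w]$ and $\nu[wb]\geq c_3\nu[w]$ for all allowable extensions of $w$ by one symbol. In particular, $g_m\geq c_3$ for all $m$.

Write an allowable word as $w=u_1\dots u_jw'$, with $|u_i|=n$ and $1\leq|w'|\leq n$. By (\ref{ind}),
\[
\|{\wedge^2}M_w\|\leq K^2\nu[w']^2\prod_i\big(\varepsilon\,\nu[u_i]^2\big)\leq K^2(4\varepsilon/\kappa^2)^j\nu[w]^2\leq K^22^{-j}\nu[w]^2.
\]
If $y_1\dots y_{m+1}=awb$, then (\ref{minor}) gives
\[
|g_{m+1}(y)-g_m(y)|=\frac{\big|\nu[awb]\nu[w]-\nu[aw]\nu[wb]\big|}{\nu[w]\nu[wb]}\leq K^6c_3^{-1}2^{-j}.
\]
So $g_m$ converges exponentially fast to a positive function, and $\nu$ is H\"older Gibbs.
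\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Lemma \ref{l1} gives (i)$\Rightarrow$\ref{G}, and \ref{G}$\Rightarrow$(iv) is immediate. Lemma \ref{l3} gives (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is classical. Lemma \ref{l2} gives \ref{G}$\Leftrightarrow$(iii).\qed

\section{Factor maps which send Markov measures to Gibbs measures}\label{maps}

Yoo \cite{Yo} proved that a fiber-mixing factor map between mixing shifts of finite type sends every Markov measure to a H\"older Gibbs measure. We prove the converse.

\begin{thm}\label{converse}
Let $\pi:X\to Y$ be a factor map between mixing shifts of finite type. Then $\pi\mu$ is Gibbs for every Markov measure $\mu$ on $X$ if and only if $\pi$ is fiber-mixing.
\end{thm}
\begin{proof}
Suppose that every $\pi\mu$ is Gibbs and that $\pi$ is not fiber-mixing. By Theorem \ref{main}, every $\pi\mu$ is H\"older Gibbs. Since $X$ is mixing, $Y$ is not a single point, so $Y$ is infinite.

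\emph{Step 1. A periodic point with a reducible fiber.}
Let $x,x'$ violate the fiber-mixing property. For $i<j$, let $E_{ij}$ be the set of pairs (first symbol, last symbol) of the lifts of $(\pi x)_{[i,j]}$. Colour the pair $i<j$ by $(x_i,x'_i,E_{ij})$. Ramsey's theorem gives a monochromatic triple $i<j<k$. Then $E=E_{ij}$ satisfies $E\circ E=E$. With $a=x_i=x_j$ and $b=x_i'=x_j'$, we have $(a,a),(b,b)\in E$. Also $(a,b)\notin E$, since otherwise we could splice $x$ to $x'$.

Let $p=(\pi x)_{[i,j)}$ and $m=|p|$, and let $y=p^\infty$ with $y_{[0,m)}=p$. The symbols $s$ with $(s,s)\in E$ split into classes of mutually related symbols. The irreducible components of $(\pi^{-1}y,\sigma^m)$ are the mixing shifts of finite type
\[
X_C=\{z\in\pi^{-1}y: z_{nm}\in C\text{ for all }n\},
\]
where $C$ is a class. Let $\mathcal S_2$ consist of the classes $C$ with $\{a\}\times C\subseteq E$, and let $\mathcal S_1$ consist of the others. Both families are nonempty. By transitivity, $E$ never leads from a class in $\mathcal S_2$ to a class in $\mathcal S_1$.

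\emph{Step 2. Two components of equal pressure.}
For a locally constant function $f$, let $P_C(f)$ be the pressure of $S_mf$ on $(X_C,\sigma^m)$. Powers of $\sigma$ that fix $y$ permute the components. So a component is either a shift of $X_C$, and has the same pressure, or is disjoint from $\bigcup_n\sigma^nX_C$. Take for $f$ a large multiple of the indicator of a small clopen neighbourhood of this union. Then $C$ has maximal pressure.

Do this for one class in each family, and join the two functions by a segment. By the intermediate value theorem, there are a locally constant $f$ and classes $C_1\in\mathcal S_1$, $C_2\in\mathcal S_2$ that both have maximal pressure. Normalize $f$ to have pressure zero on $X$. Let $\nu$ be the image of its Markov measure, and let $\log\lambda=P_{C_1}(f)=P_{C_2}(f)$. The growth rate of $\nu[p^n]$ is the largest growth rate of a component, so $\rho(p)=\lambda$. By (\ref{rho}),
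\begin{equation}\label{nopoly}
\nu[p^n]\leq c^{-1}\lambda^n.
\end{equation}

\emph{Step 3. Two marked excursions.}
For $i=1,2$, choose $x^i\in X_{C_i}$ fixed by $\sigma^m$. By mixing, there is $z^i\in X$ that differs from $x^i$ in finitely many coordinates and whose image contains a word that does not occur in $y$. We can arrange that $\pi z^1$ and $\pi z^2$ differ from $y$ in different numbers of coordinates. Then they are nonperiodic and lie in different orbits.

Set $U_i=z^i_{[-Lm,Lm]}$ and $b_i=(\pi z^i)_{[-Lm,Lm)}$. For large $L$, the word $U_i$ begins and ends with a symbol of $C_i$. Moreover, for large $L$, the word $\pi U_i$ occurs in $\pi z^j$ only if $i=j$, and only at its original position. Indeed, the offsets of such occurrences are bounded independently of $L$, and an offset that persists as $L\to\infty$ shifts $\pi z^j$ onto $\pi z^i$. Fix such an $L$.

\emph{Step 4. The contradiction.}
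For $t\geq1$, let $f_t=f+(\log t)(1_{[U_1]}+1_{[U_2]})$, and let $\nu_t$ be the image of its Markov measure. For a cycle $q$, set
\[
R_t(q)=\lim_{k\to\infty}\Big(\sum_{\pi W=q^k}\sup_{[W]}e^{S_{|W|}f_t}\Big)^{1/k}=e^{|q|P(f_t)}\lim_{k\to\infty}\nu_t[q^k]^{1/k},
\]
where $P$ is the pressure on $X$. By (\ref{bowen}), $\log R_t(q)$ is the sum of a H\"older function over one period of $q^\infty$. Cutting these sums in the middle of the blocks $p^n$, we obtain for each fixed $t$
\begin{equation}\label{one}
\lim_{n\to\infty}\frac{R_t(b_2p^nb_1p^n)}{R_t(b_1p^n)\,R_t(b_2p^n)}=1.
\end{equation}

In what follows, $n$ is large and the constants do not depend on $n$ or $t$. Consider the lifts of $(b_ip^n)^k$ that use $U_i$ over each $b_i$ and stay in the component of $C_i$ in between. By the Perron--Frobenius theorem, they give $R_t(b_ip^n)\geq c't\lambda^n$.

In a lift of $(b_2p^nb_1p^n)^k$, the word $U_i$ can occur only over $b_i$, by Step 3. It is impossible to have both $U_2$ over some $b_2$ and $U_1$ over the next $b_1$, because $E$ does not lead from $C_2$ to $C_1$. So a lift gains at most one factor $t$ in each period. By Lemma \ref{close} (i) and (\ref{nopoly}),
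\[
R_t(b_2p^nb_1p^n)\leq t\,\rho(b_2p^nb_1p^n)\leq C't\lambda^{2n}.
\]
Thus the ratio in (\ref{one}) is at most $C'/(c'^2t)$. This is a contradiction for large $t$.
\end{proof}

\section{Undecidable forms of the question}\label{undec}

\subsection{Weak Gibbs measures and saturated compensation functions}
A \emph{saturated compensation function} for $\pi$ is a function $h\circ\pi$, with $h$ continuous, such that $P((h+\phi)\circ\pi)=P(\phi)$ for all continuous $\phi$. Here we use the corresponding one-sided shifts. By \cite[Corollary 7.1 and Theorem 7.2]{Y}, one exists if and only if the image of the measure of maximal entropy is weak Gibbs.

\begin{thm}\label{weak}
Let the input be a factor map $\pi$ from a mixing shift of finite type onto the full $5$-shift, and let $\nu$ be the image of the measure of maximal entropy. Each of the following properties is undecidable: $\nu$ is a regular $g$-measure; $\nu$ is weak Gibbs; $\pi$ has a saturated compensation function.
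\end{thm}
\begin{proof}
Let $A_0,A_1$ be rational stochastic matrices, $\alpha$ a rational probability row, $\chi$ a column of zeros and ones, and $\lambda\in(0,1)$ rational. It is undecidable whether $\alpha A_w\chi>\lambda$ for some word $w$ (see \cite{BC}). Following Blondel and Tsitsiklis \cite{BT}, set $N_0=A_0$, $N_1=A_1$ and $N_2=\chi\alpha/\lambda$. If there is no such word, all products $N_w$ have entries at most $1/\lambda$. If there is one, some product has spectral radius greater than $1$.

Set $N_3=0$, $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $L_a=t(J\oplus N_a)$ for $0\leq a\leq3$. Here $t>0$ is rational and so small that the column $e=\one-\sum_{a\leq3}L_a\one$ is positive. Let $L_4$ be the product of $e$ and the uniform probability row. Then $\sum_{a\leq4}L_a$ is positive and stochastic. Let $\omega$ be its stationary row.

Let $q$ be a common denominator of all entries. Form the graph with $qL_a(i,j)$ edges labelled $a$ from $i$ to $j$. Its edge shift is mixing. The label map $\pi$ is onto, since the first vertex has a loop with each label. All out-degrees equal $q$, so $\nu[w]=\omega L_w\one$.

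Suppose that the products $N_w$ are bounded. Set $\xi(w)=L_w\one/\nu[w]$, so that $g_m(y)=\omega L_{y_1}\xi(y_2\dots y_m)$. Let $w'$ be the longest prefix of $w$ without the symbol $4$, and let $n=|w'|$. Then $\xi(w)$ is proportional to $(J^n\oplus N_{w'})\one$ or to $(J^n\oplus N_{w'})e$. Hence its first coordinate is bounded away from zero, and it lies within $O(1/(n+1))$ of $(1/\omega_1,0,\dots,0)^T$. Once $w$ contains a $4$, extending $w$ to the right does not change $\xi(w)$. So $g_m$ converges uniformly to a positive function, and all three properties hold.

Suppose that $N_w$ has spectral radius $\tau>1$. Then $\nu[w^n]\geq c\,t^{n|w|}\tau^n$, while $\nu[w^n3]\leq Cn\,t^{n|w|}$. For a weak Gibbs measure the ratio of these two numbers is $e^{o(n)}$. So all three properties fail.
\end{proof}

\begin{ex}\label{jsr}
In this construction, replace $J$ by the $1\times1$ matrix $(1)$ and let $N_0,N_1,N_2$ be arbitrary nonnegative rational matrices. If their joint spectral radius is less than $1$, the same computation shows that $g_m$ converges exponentially fast to a positive function. Otherwise, for each $n$ there is $w\in\{0,1,2\}^n$ such that the entries of $N_w$ have sum at least $1$. Then
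\[
\frac{\nu[3w3]\,\nu[w]}{\nu[3w]\,\nu[w3]}=\frac{\nu[w]}{\omega_1t^n}\geq1+\min_i\omega_i,
\]
so $\nu$ is not a regular $g$-measure. By Theorem \ref{main}, $\nu$ is Gibbs if and only if the joint spectral radius is less than $1$. Thus every answer to Question 1 contains a test for the stability of matrix products.
\end{ex}

\subsection{Factors of Markov random fields}
\begin{thm}\label{field}
Let $d\geq2$. Let the input be a finite set $\A$ and a translation invariant nearest neighbour interaction on $(\A\times\{\pm1\})^{\Z^d}$ that has strictly positive rational Boltzmann weights and satisfies Dobrushin's uniqueness condition. It is undecidable whether the projection of its Gibbs measure to $\A^{\Z^d}$ is Gibbs.
\end{thm}
\begin{rem}
As in \cite{EFS}, the Gibbs property will fail through a phase transition of the hidden spins. We make this transition depend on a tiling problem. We use Berger's theorem \cite{Be} that it is undecidable whether a finite set of Wang tiles tiles the plane.
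\end{rem}

We use three inequalities for finite ferromagnetic Ising models with nonnegative fields (see \cite{FV,GHS}). Write $s_A=\prod_{z\in A}s_z$.
\begin{itemize}
\item (GKS) $\langle s_A\rangle$ is nondecreasing in the couplings and the fields.
\item (FKG) Increasing functions have nonnegative covariance, and raising the fields raises the measure stochastically.
\item (GHS) All second derivatives of $\langle s_z\rangle$ with respect to the fields are nonpositive.
\end{itemize}
The use of GHS to exclude phase transitions goes back to Preston \cite{Pr}.

\begin{lemma}\label{ising}
Consider the Ising model on an infinite connected graph of degree at most $4$, with coupling $\beta>0$ and fields $h_z\in\{0\}\cup[\beta,4\beta]$. Suppose that every site is within distance $R$ of a site with positive field. Then the free state and the plus state have the same magnetization at every site.
\end{lemma}
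\begin{proof}
Call the sites with positive field centres. Assign each site to its nearest centre, breaking ties by a fixed order. Each resulting cell has at most $5^R$ sites, and each site is joined to its centre by a path of length at most $R$ inside its cell.

Fix a site $0$. Let $V_0$ be its cell, and let $V_k$ be the union of $V_{k-1}$ and the adjacent cells. Let $a_k$ and $a_k^+$ be the values of $\langle s_0\rangle$ in $V_k$ with free and plus boundary conditions. Covariances below refer to the free measure in $V_k$, $k\geq1$.

The plus condition adds fields of size at most $4\beta$ on $V_k\setminus V_{k-1}$. By GHS,
\[
a_k^+-a_k\leq4\beta\sum_{z\in V_k\setminus V_{k-1}}\operatorname{Cov}(s_0,s_z).
\]
If we switch off the fields on $V_k\setminus V_{k-1}$, then $\langle s_0\rangle$ is still at least $a_{k-1}$, by GKS. By GHS again,
\[
a_k-a_{k-1}\geq\beta\sum_{\text{centres }z\in V_k\setminus V_{k-1}}\operatorname{Cov}(s_0,s_z).
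\]

Let $z,z'\in V_k$ be adjacent, with $z'\neq0$. The conditional expectation of $s_{z'}$ given the other spins is $\tanh(h_{z'}+\beta\sum_{x\sim z'}s_x)$, where $x$ ranges over $V_k$. This function remains increasing after we subtract $\delta s_z$, where $\delta=\beta/\cosh^2(8\beta)<1$. By FKG, $\operatorname{Cov}(s_0,s_{z'})\geq\delta\operatorname{Cov}(s_0,s_z)$. Following the paths to the centres, we obtain
\[
0\leq a_k^+-a_k\leq4(5/\delta)^R(a_k-a_{k-1}).
\]
The right side tends to zero, since $(a_k)$ is increasing and bounded.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{field}.}
It is enough to treat $d=2$, since for $d>2$ we can take independent planes. Given a set $T$ of Wang tiles, we construct an interaction whose projected measure $\nu$ is Gibbs if and only if $T$ does not tile the plane.

\emph{Step 1. The interaction.}
Let $\A$ be the set of triples $(t_0,t_1,t_2)\in(T\cup\{*\})^3$ satisfying two rules.
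\begin{itemize}
\item The number of entries that are tiles is not exactly two.
\item If all three entries are tiles, then $t_1$ fits to the east of $t_0$ and $t_2$ fits to the north of $t_0$.
\end{itemize}
Let $o=(*,*,*)$. Given $y\in\A^{\Z^2}$, a site $z$ is \emph{occupied} if $t_0(y_z)\in T$. The bond $\{z,z+e_i\}$ is \emph{correct} if $t_i(y_z)=t_0(y_{z+e_i})$.

Each site also carries a spin $s_z=\pm1$. A correct bond between occupied sites $z,z'$ has weight $2^{s_zs_{z'}}$. An incorrect bond has weight $\prod2^{s_z}$, the product being over its occupied endpoints. All other bonds have weight $1$. A site has weight $Z=10\cdot4^8|\A|$ if $y_z=o$, and weight $1$ otherwise.

Bond weights lie in $[1/4,4]$. So, given all other sites, $y_z=o$ with probability at least $9/10$, and in that case $s_z$ is uniform. Any two single-site conditional distributions are therefore at total variation distance at most $1/10$. Hence Dobrushin's condition holds, and there is a unique Gibbs measure $\mu$ \cite{G}. Its projection $\nu$ has full support. Any $n$ given sites are all occupied with probability at most $10^{-n}$. Counting self-avoiding paths, we see that almost surely all clusters of occupied sites are finite.

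Let $G_y$ be the graph on $\Z^2$ whose edges are the correct bonds between occupied sites. Given $y$, the weights define an Ising model on $G_y$ with $\beta=\log2$. The field at an occupied site is $\beta$ times the number of its incorrect bonds, and it is zero at the other sites. Let $\langle\cdot\rangle_y$ be the free state. For almost every $y$ the components of $G_y$ are finite, so $\langle\cdot\rangle_y$ is the conditional law of the spins.

For a finite set $\Lambda$, let $W_\Lambda(y,s)$ be the product of the weights of the sites and bonds that meet $\Lambda$. Let $y^\xi$ be $y$ with the pattern $\xi$ placed on $\Lambda$. The Gibbs property of $\mu$ gives, almost everywhere,
\begin{equation}\label{ratio}
\frac{\nu(\xi\mid y_{\Lambda^c})}{\nu(\zeta\mid y_{\Lambda^c})}=\Big\langle\frac{W_\Lambda(y^\xi,s)}{W_\Lambda(y^\zeta,s)}\Big\rangle_{y^\zeta}.
\end{equation}

By a \emph{triangle of size} $k\geq0$ we mean a set $\{(i,j):i\geq a,\ j\geq b,\ i+j\leq a+b+k\}$. The triangles of size $1$ are the sets $\{x,x+e_1,x+e_2\}$.

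\emph{Step 2. If $T$ does not tile the plane, then $\nu$ is Gibbs.}
By compactness, $T$ does not tile some $n\times n$ square. Let $R=(2n+1)^2$. We claim that, for every $y$, each site $z$ of an infinite component of $G_y$ is within $G_y$-distance $R$ of a site with positive field.

Suppose not. Then all bonds at the sites within this distance are correct. We use the following observation. Suppose that two sites of $\{x,x+e_1,x+e_2\}$ are occupied and have only correct bonds. Then both bonds of this triangle are correct. By the first rule, the third site is occupied, and it is joined to the other two in $G_y$.

Start with the triangle $\Delta=\{z\}$. Suppose that $\Delta\ni z$ is a triangle of size $k<2n$ which is connected in $G_y$. Since the component is infinite, an edge of $G_y$ joins $\Delta$ to a site $v\notin\Delta$. Then $v$ lies on the added side of a triangle $\Delta'\supset\Delta$ of size $k+1$. Any two consecutive sites of that side form a triangle of size $1$ with a site of $\Delta$. Starting from $v$, the observation adds the sites of this side one at a time. It applies because every site reached is within distance $|\Delta'|\leq R$ of $z$.

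We end with an occupied triangle of size $2n$ whose bonds are all correct. By the two rules, its tiles fit together. It contains an $n\times n$ square, and this contradiction proves the claim.

Now let $V$ be a box, let $A\subseteq V$, and let $y'$ agree with $y$ on $V$ and on its neighbours. By GKS,
\[
\langle s_A\rangle^{\rm free}_{V,y}\leq\langle s_A\rangle_{y'}\leq\langle s_A\rangle^+_{V,y}.
\]
By FKG and a monotone coupling, the two outer terms differ by at most
\[
\sum_{z\in A}\big(\langle s_z\rangle^+_{V,y}-\langle s_z\rangle^{\rm free}_{V,y}\big).
\]
This tends to zero as $V\uparrow\Z^2$. For sites of finite components this is clear, and for the other sites it follows from the claim and Lemma \ref{ising}. Hence $y\mapsto\langle\cdot\rangle_y$ is weakly continuous. So the right side of (\ref{ratio}) is continuous and positive, and $\nu$ is Gibbs.

\emph{Step 3. If $T$ tiles the plane, then $\nu$ is not Gibbs.}
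Let $\tau$ be a tiling, and let $V$ be a triangle or $\Z^2$. Let $\tau^V$ equal $\tau$ on $V$ and $*$ elsewhere. No triangle of size $1$ meets $V$ in exactly two sites. So $y^V_z=(\tau^V_z,\tau^V_{z+e_1},\tau^V_{z+e_2})$ defines a point of $\A^{\Z^2}$ whose bonds are all correct. Set $y^*=y^{\Z^2}$.

Suppose that $y$ agrees with $y^*$ at the origin and its neighbours. Replacing $y_0$ by $o$ makes the four bonds at the origin incorrect. Let $S$ be the sum of the four neighbouring spins. By (\ref{ratio}), and by conditioning on $S$,
\begin{equation}\label{jump}
\frac{\nu(o\mid y_{\{0\}^c})}{\nu(y_0^*\mid y_{\{0\}^c})}=Z\,\langle2^{S-s_0S}\rangle_y=Z\,(1+\langle s_0\rangle_y)
\end{equation}
almost everywhere. Every neighbourhood of $y^*$ contains cylinders of the following two kinds.

In the first, $y=y^V$ on a large triangle $V$ and on its neighbours. The component of the origin is $V$ and has zero field, so $\langle s_0\rangle_y=0$.

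In the second, $y=y^*$ on a large box and $y=o$ on its neighbours. All bonds leaving the box are incorrect, so the spins in the box have plus boundary conditions. Since $\beta>\beta_c=\frac12\log(1+\sqrt2)$, we have $\langle s_0\rangle_y\geq m^*>0$, where $m^*$ is the spontaneous magnetization (see \cite{FV}).

Both cylinders have positive measure. So the ratio (\ref{jump}) has no version that is continuous at $y^*$, and $\nu$ is not Gibbs. Berger's theorem completes the proof.\qed

\end{document}
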